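\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
\LARGE\bf
Finite, Tame and Wild Characters\\
for Locally-Scalar\\
Representations of Graphs
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Preface}

In \cite{KR} Kruglyak and Roiter carried the Gabriel theorem over to Hilbert
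spaces. They proved that a connected finite graph is finitely representable
by locally-scalar representations exactly when it is a Dynkin graph, and
that an indecomposable representation is then determined by its dimension
and its character.

That theorem speaks of all characters at once. In operator theory, however,
the character is usually given: it prescribes the spectra of operators whose
sum has to be scalar. One then wants to know whether representations with
this character exist, and how hard it is to classify them.

For extended Dynkin stars all irreducible representations are
finite-dimensional \cite{O1}. For larger graphs the known results concern
special families. Every larger star has a character with an
infinite-dimensional irreducible representation \cite{O2}. The scalars which
are sums of $k$ projections were found in \cite{KRS}, and the corresponding
$C^*$-algebras were studied in \cite{Sh}. That every graph beyond the extended
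Dynkin graphs gives a wild problem was stated without proof in \cite{KNR};
in \cite{WY} this is recorded as the conjecture that some character is
$*$-wild. Rabanovich \cite{Ra} proved it for many stars. For three operators
he needs spectra of sizes $(2,11,11)$, $(4,6,6)$ or $(5,5,5)$, while the
smallest cases are $(2,3,7)$, $(2,4,5)$ and $(3,3,4)$.
Finite-dimensional representations are described by King's stability
\cite{Ki,CBG,WY}. The $C^*$-algebras of arbitrary quivers without oriented
cycles, and their invariance under reflections, appear in \cite{HKKP}.

Below we determine the representation type for every finite graph and every
real character. A single vector computed from the character decides whether
the universal $C^*$-algebra is zero, finite-dimensional, or of type~I. In all
other cases the algebra has a factor representation of type ${\rm II}_1$,
and it is $*$-wild if the character is rational. The conjecture above
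follows.

In \S~2 we prepare some facts on roots and semi-invariants. In \S~3
reflections are replaced by reduction to perpendicular categories, which
settles the finite and tame cases. In \S~4 we treat the remaining
characters, and in \S~5 the main theorem is proved.

\section{Basic definitions}

Graphs are finite and may have loops and multiple edges. A representation of
a graph $G$ attaches a Hilbert space $H_i$, possibly zero, to each vertex,
and bounded operators $\Gamma:H_i\to H_j$, $\Gamma^*:H_j\to H_i$ to each edge
with ends $i,j$. It is {\it locally-scalar with character} $f\ge0$ if, for
every $i$, the sum of $T^*T$ over those of its operators $T$ which start
at $H_i$ equals $f(i)I$ \cite{KR}. Let $\A(G,f)$ be the universal
$C^*$-algebra generated by such operators and the projections onto the $H_i$.

It is convenient to work more generally. Let $Q$ be a quiver without oriented
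cycles, with $n$ vertices; an arrow $a$ goes from $t(a)$ to $h(a)$. A {\it
weight} is a real linear form $\theta(d)=\sum\theta_id_i$ on $\mathbb R^n$. A
{\it $\theta$-representation} $Y$ consists of Hilbert spaces $Y_i$ and bounded
operators $Y_a:Y_{t(a)}\to Y_{h(a)}$ such that
\begin{equation}\label{mu}
\mu(Y):=\sum_a(Y_a^*Y_a-Y_aY_a^*)=\sum_i\theta_ie_i,
\end{equation}
where $e_i$ is the projection of $\bigoplus Y_j$ onto $Y_i$. Induction from the
sources bounds the norms $\|Y_a\|$ in terms of $\max|\theta_i|$. So
(\ref{mu}) has a universal unital $C^*$-algebra $\A(Q,\theta)$, which may be
zero. We call a $C^*$-algebra {\it $*$-wild} if it maps onto a matrix algebra
over the full $C^*$-algebra $C^*(\mathbb F_2)$ of the free group (cf.\
\cite{OS}).

\smallskip
{\bf Example 1.} Let $G$ be bipartite, with odd and even vertices. Direct
the edges from odd to even, and put $\theta_i=f(i)$ at odd and
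$\theta_i=-f(i)$ at even vertices. Then $\A(G,f)=\A(Q,\theta)$.

\smallskip
{\bf Example 2.} If $G$ is not bipartite, we attach to it its double cover.
The vertices of $Q$ are $i^+$ and $i^-$, an edge with ends $i,j$ gives two
arrows $a:i^+\to j^-$ and $a':j^+\to i^-$, and $\theta_{i^\pm}=\pm f(i)$. The
two algebras are compared in Proposition~\ref{cover}.

\smallskip
{\bf Example 3.} The {\it spectral problem} asks for self-adjoint operators
$A_1,\dots,A_k$ with sum $\gamma I$ and with spectra in given finite sets.
After a shift each set has the form $\{0=\alpha_0<\dots<\alpha_p\}$. Take the
star with one arm of $p$ vertices for each set, and direct all arrows to the
centre $0$. Put $\theta_0=-\gamma$, and put the weight $\alpha_l-\alpha_{l-1}$
at distance $l$ from the centre. If $a$ is the innermost arrow of an arm, then
the spectrum of $Y_aY_a^*$ lies in the given set, and every self-adjoint
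operator with this property determines the arm up to unitary equivalence (cf.\
\cite{CBG}). So the problem is governed by the full corner
$e_0\A(Q,\theta)e_0$.

\smallskip
A {\it module} is a finite-dimensional module over the path algebra $\CC Q$,
unless a Hilbert space is meant. In numerical expressions a module stands for
its dimension vector, and $|d|=\sum d_i$. The Euler form and the Tits form are
$$\eu\alpha\beta=\sum_i\alpha_i\beta_i-\sum_a\alpha_{t(a)}\beta_{h(a)},
\qquad q(\alpha)=\eu\alpha\alpha .$$
Let $\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$ be the dimensions of $\Hom$ and
$\Ext^1$ for a general pair of modules of dimensions $\alpha,\beta$. Both are
subadditive in each argument, and their difference is $\eu\alpha\beta$.

A {\it Schur root} is the dimension $\beta$ of a module having only scalar
endomorphisms. It is {\it real}, {\it isotropic} or {\it wild} according as
$q(\beta)=1$, $q(\beta)=0$ or $q(\beta)<0$. Distinct Schur roots
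$\beta_1,\dots,\beta_s$ are {\it compatible} if $\ext(\beta_i,\beta_j)=0$ for all
$i\ne j$.

Every weight can be written uniquely as
\begin{equation}\label{xc}
\theta(d)=\eu xd-\sum_ic_id_i,\qquad x_i\ge0,\quad c_i\ge0,\quad x_ic_i=0 .
\end{equation}
Indeed, $x$ and $c$ are found recursively from
$x_i-c_i=\theta_i+\sum_{h(a)=i}x_{t(a)}$. In Example~1 the vector $x-c$ is the
image of $f$ under the reflections in all even vertices.

We call $\theta$ {\it polyhedral} if
\begin{equation}\label{dec}
x=b_1\beta_1+\dots+b_s\beta_s
\end{equation}
with real $b_j>0$ and compatible Schur roots $\beta_j$ ($s=0$ is allowed). It is
{\it tame} if there is such an expression without wild roots, and {\it rigid}
if there is one with real roots only. In the last case we put
$r(\theta)=s+\#\{i:c_i>0\}$.

We will prove that $\A(Q,\theta)$ is finite-dimensional precisely for rigid
weights, when it has $n-r(\theta)$ irreducible representations, and that it is
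of type~I precisely for tame weights.

\section{Roots and semi-invariants}

Let $\overline\T_\theta$ (respectively $\T_\theta$) be the class of modules all of
whose nonzero quotients have $\theta\ge0$ (respectively $\theta>0$). Let
$\overline\F_\theta$ (respectively $\F_\theta$) be the class of modules all of whose
nonzero submodules have $\theta\le0$ (respectively $\theta<0$). The modules in
$\overline\T_\theta\cap\overline\F_\theta$ are {\it $\theta$-semistable}. They form an
abelian category, whose simple objects are called {\it $\theta$-stable}. A
dimension vector is (semi)stable if some module, and hence a general module,
of this dimension is so.

Two weights are {\it equivalent} if they have the same classes $\overline\T$ and
$\overline\F$. They then have the same classes $\T$, $\F$ and the same stable
modules.

Write $\alpha\hookrightarrow\gamma$ if a general module, and hence every module, of
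dimension $\gamma$ has a submodule of dimension $\alpha$. Write $\alpha\perp\beta$ if
$\hom(\alpha,\beta)=\ext(\alpha,\beta)=0$, and put $\sigma_\beta=-\eu\cdot\beta$. Let
$\SI(\alpha)_\sigma$ be the space of polynomial semi-invariants of integral weight
$\sigma$ on the space of modules of dimension $\alpha$, and let
$\M(\alpha,\sigma)={\rm Proj}\bigoplus_m\SI(\alpha)_{m\sigma}$.

The letter $\tau$ denotes the Auslander--Reiten translation, and also the
Coxeter transformation, which is its action on the dimensions of
nonprojective indecomposable modules. Thus
$$\Ext(M,N)^*\cong\Hom(N,\tau M)\cong\Hom(\tau^{-1}N,M),\qquad
\eu\alpha\beta=-\eu\beta{\tau\alpha}.$$

The next three propositions are known.

\begin{proposition}[\cite{Ka,S2}]\label{gen} $ $

1. Every dimension vector has a canonical decomposition $\sum m_j\beta_j$ into
compatible Schur roots, which are the dimensions of the indecomposable
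summands of a general module. If $\ext(\alpha,\beta)=\ext(\beta,\alpha)=0$, a general
module of dimension $\alpha+\beta$ has a direct summand of dimension $\alpha$.

2. $\alpha\hookrightarrow\alpha+\beta$ if and only if $\ext(\alpha,\beta)=0$.

3. $\alpha\perp\beta$ if and only if $\beta$ is $\eu\alpha\cdot$-semistable, and if and
only if $\alpha$ is $\sigma_\beta$-semistable.

4. A Schur root $\beta$ is stable for $\eu\beta\cdot-\eu\cdot\beta$. Hence
$\hom(\beta,\beta)=0$ unless $\beta$ is real, and $\ext(\beta,\beta)=0$ unless $\beta$ is wild.
\end{proposition}

\begin{proposition}[\cite{Ki,DW1,DW2}]\label{si} Let $\sigma$ be an integral
weight.

1. $\M(\alpha,\sigma)$ parametrizes the direct sums of $\sigma$-stable modules of total
dimension $\alpha$. If $\alpha$ is $\sigma$-stable, the stable modules form a smooth dense
open subset of dimension $1-q(\alpha)$. If moreover $q(\alpha)<0$, all positive
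multiples of $\alpha$ are $\sigma$-stable.

2. If $\eu\alpha\beta=0$, then $\SI(\alpha)_{\sigma_\beta}$ is spanned by Schofield's
determinants $c_Z$, where $\dim Z=\beta$. This space is nonzero exactly when
$\alpha\perp\beta$, and it has the same dimension as $\SI(\beta)_{\eu\alpha\cdot}$. If $Z$ has
a filtration with factors $Z_l$ and all $\eu\alpha{Z_l}=0$, then $c_Z$ is
proportional to $\prod c_{Z_l}$. If all $\alpha_i>0$, the weight of every nonzero
semi-invariant is $\sigma_\beta$ for some dimension vector $\beta$.

3. Let $\alpha$ be $\sigma$-semistable, and let $\alpha_1,\dots,\alpha_s$ be the distinct
dimensions of the stable factors of a general module of dimension $\alpha$. Then
$s\le n$ and, in a suitable order, $\alpha_i\perp\alpha_j$ and $\eu{\alpha_j}{\alpha_i}\le0$ for
$i<j$.
\end{proposition}

Item 3 holds for real weights too, since a real weight has the same signs as
some integral weight on the finitely many dimension vectors $\le\alpha$.

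\begin{proposition}\label{tf} $ $

1. {\rm(\cite{Ki}; for real weights see also \cite[\S5]{HKKP}.)} Forgetting the
scalar products gives a bijection between the classes of irreducible
finite-dimensional $\theta$-representations and those of $\theta$-stable modules.

2. {\rm\cite[Theorem 2.17]{As}} Two weights are equivalent if and only if the
class of semistable modules is constant on the segment joining them.

3. {\rm\cite[Theorem 1.3]{AI}} The weights equivalent to a polyhedral weight
(\ref{xc}), (\ref{dec}) are exactly those obtained by replacing the $b_j$ and the
nonzero $c_i$ with arbitrary positive numbers.
\end{proposition}

Consequently, a weight is polyhedral if and only if it is equivalent to a
rational one, and it is then a limit of rational weights equivalent to it.
The next lemma is a quantitative form of \cite[Theorem 4.1]{S2}.

\begin{lemma}\label{hom}
If $\alpha,\beta$ are compatible and $\hom(\alpha,\beta)\ne0$, then $|\alpha|\ne|\beta|$, the
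smaller of the two roots is real, and $\hom(\alpha,\beta)\le\max(|\alpha|,|\beta|)$.
\end{lemma}

{\bf Proof.} Let $M,N$ be general of dimensions $\alpha,\beta$. Since $\Ext(N,M)=0$,
every nonzero map $M\to N$ is injective or surjective \cite[Lemma 4.1]{HR}. So
$|\alpha|\ne|\beta|$. If $|\alpha|<|\beta|$, all these maps are injective. Then $\Ext(M,M)$ is a
quotient of $\Ext(N,M)=0$, and evaluation at a nonzero vector embeds
$\Hom(M,N)$ in $N$. The other case is dual. \qed

\begin{lemma}\label{growth}
Let $z_1,\dots,z_s$ be real or isotropic Schur roots with $\ext(z_i,z_j)=0$ for
$i<j$, and let $w=\sum m_iz_i$ with $m_i\in\mathbb N$. Let $v$ be a dimension vector
with $\eu v{z_i}=0$ for all $i$. Then $\dim\M(Nv,\sigma_w)=O(N)$. In particular,
$q(v)\ge0$ if $v$ is $\sigma_w$-stable.

The same holds for the weight $\eu w\cdot$ if $\eu{z_i}v=0$ for all $i$.
\end{lemma}

{\bf Proof.} By Proposition~\ref{gen}, every module of dimension $mw$ has a
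filtration whose factors have dimensions $z_i$. So all spaces
$\SI(Nv)_{m\sigma_w}$ lie in the algebra generated by the spaces
$\SI(Nv)_{\sigma_{z_i}}$, which have dimensions $\dim\SI(z_i)_{N\eu v\cdot}$. A
general orbit in dimension $z_i$ has codimension $1-q(z_i)\le1$. Hence
$\dim\M(z_i,\eu v\cdot)\le1$, and these dimensions are $O(N)$. An algebra with
$O(N)$ generators has transcendence degree $O(N)$, which proves the bound.

If $v$ were stable and wild, the dimension would be $1-N^2q(v)$. The last
statement follows by reversing all arrows. \qed

\begin{proposition}\label{poly}
A polyhedral weight $\theta$ is tame if and only if no wild root is $\theta$-stable.
If it is not rigid, there are infinitely many $\theta$-stable modules.
\end{proposition}

{\bf Proof.} By Proposition~\ref{tf} we may assume that all $b_j$ and all
nonzero $c_i$ equal $1$. A stable vector $v$ is annihilated by every equivalent
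weight. So $\eu{\beta_j}v=0$ for all $j$, and $v_i=0$ whenever $c_i>0$; in
particular $v$ is $\eu x\cdot$-stable. If no $\beta_j$ is wild, Lemma~\ref{growth}
gives $q(v)\ge0$.

For the other assertions we have to produce stable modules. So we may
replace $Q$ by the support of $x$, where $\theta=\eu x\cdot$. By
Proposition~\ref{gen} the $\theta$-semistable dimension vectors are the integral
points of a rational polyhedral cone, and for each $N$ they are exactly the
$z$ with $Nx\perp z$. Let $w$ be the sum of a finite set of generators of this
semigroup.

A rational invariant on the modules of dimension $Nx$ is a ratio of two
semi-invariants of one weight $\sigma_z$, where $z$ lies in the semigroup. For
large $m$ so does $mw-z$. Multiplying both terms by a nonzero semi-invariant
of weight $\sigma_{mw-z}$, we see that every rational invariant is a rational
function on $\M(Nx,\sigma_w)$. By Rosenlicht's theorem the dimension of this
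variety is therefore the codimension of a general orbit:
\begin{equation}\label{dim}
\dim\M(Nx,\sigma_w)=\dim\Ext(M,M),\qquad M\mbox{ general of dimension }Nx.
\end{equation}

Let $\beta_1$ be wild. As $M$ has a summand of dimension $N\beta_1$, the right side
of (\ref{dim}) is at least $-N^2q(\beta_1)$. If no $\theta$-stable root were wild,
Lemma~\ref{growth}, applied to the $\theta$-stable factors of $w$, would make the
left side $O(N)$. So a wild stable root exists.

If some $\beta_j$ is not real, then (\ref{dim}) is positive for $N=1$. Hence
$\dim\SI(mw)_\theta=\dim\SI(x)_{m\sigma_w}\ge2$ for some $m$. So $\M(mw,\theta)$ is
infinite, and there are infinitely many stable modules. \qed

\section{Functors of reduction}

The notions of \S~2 carry over, by Morita equivalence, to any
finite-dimensional hereditary $\CC$-algebra $\Lambda$. Let $U$ be a module with
$\Ext(U,U)=0$, and let $P$ be a projective module with $\Hom(P,U)=0$. The direct
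sum $p:P_1\to P_0$ of the minimal projective presentation of $U$ and the map
$P\to0$ will be called a {\it rigid map}. Put $K=\tau U\oplus\nu P$, where $\nu$ is the
Nakayama functor. For a $\Lambda$-module $N$ of any dimension, the map
$$\Hom(p,N):\Hom(P_0,N)\to\Hom(P_1,N)$$
has kernel $\Hom(U,N)$, and the dual of its cokernel is $\Hom(N,K)$.

The $N$ for which this map is bijective are the modules over the universal
localization $\Lambda_p$. By \cite{GL,S1} the algebra $\Lambda_p$ is finite-dimensional and
hereditary. It has $r$ fewer simple modules than $\Lambda$, where $r$ is the number
of distinct indecomposable summands of $U\oplus P$. The inclusion of its module
category is exact and preserves $\Hom$, $\Ext$ and the Euler form. A weight $\theta$
of $\Lambda$ restricts to a weight $\theta_p$ of $\Lambda_p$.

We call $p$ {\it admissible} if $U\in\overline\T_\theta$, $K\in\overline\F_\theta$, and at least
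one of the conditions $U\in\T_\theta$, $K\in\F_\theta$ holds. If both hold, $p$ is {\it
strictly admissible}. In the strict case the next lemma is essentially
contained in \cite[\S4]{As}.

\begin{lemma}\label{restr}
Let $p$ be admissible and let $N$ be a $\Lambda_p$-module. The maximum of $\theta$ over the
$\Lambda$-submodules of $N$ is attained at a $\Lambda_p$-submodule. The module $N$ is
$\theta_p$-(semi)stable if and only if it is $\theta$-(semi)stable. Weights equivalent
to $\theta$ restrict to weights equivalent to $\theta_p$. If $p$ is strictly admissible,
every $\theta$-semistable module is a $\Lambda_p$-module.
\end{lemma}

{\bf Proof.} Let $L\subset N$ be minimal among the submodules at which the maximum
is attained. Then $\Hom(U,L)\subset\Hom(U,N)=0$. The image of a nonzero map $L\to K$
would have $\theta\le0$, so its kernel would contradict minimality. Thus $L$ is a
$\Lambda_p$-module. It follows that $\overline\T_{\theta_p}$ and $\overline\F_{\theta_p}$ consist of the
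$\Lambda_p$-modules in $\overline\T_\theta$ and $\overline\F_\theta$. This gives the statements on
semistability and equivalence.

A semistable module has no nonzero maps from $\T_\theta$ or to $\F_\theta$, which gives
the last statement. Finally, let $N$ be semistable and let $L\subset N$ have
$\theta(L)=0$, so that $L$ and $N/L$ are semistable. If $K\in\F_\theta$, then $L$ is a
$\Lambda_p$-module. If $U\in\T_\theta$, then $N/L$ is one, and hence so is $L$. This proves
the statement on stability. \qed

\begin{lemma}\label{strict}
If $c_i>0$ in (\ref{xc}), then the map from the $i$-th indecomposable projective
module to $0$ is strictly admissible. If $\theta$ is polyhedral and $\beta_1$ in
(\ref{dec}) is real, then the indecomposable module $U$ of dimension $\beta_1$
satisfies $\theta\ge b_1$ on its nonzero quotients, and $\theta\le-b_1$ on the nonzero
submodules of $\tau U$.
\end{lemma}

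{\bf Proof.} A nonzero submodule $N$ of the $i$-th injective module has
$N_i\ne0$ and contains no simple module at a vertex $j\ne i$. As $x_i=0$, we get
$\eu xN\le0$ and $\theta(N)\le-c_i$.

Choose modules $M_j$ of dimensions $\beta_j$ with $M_1=U$ and
$\Ext(M_j,U)=\Ext(U,M_j)=0$. For a nonzero quotient $N$ of $U$ we have
$\Ext(M_j,N)=0$ and $\Hom(U,N)\ne0$, and $N_i=0$ whenever $c_i>0$. For a nonzero
submodule $N$ of $\tau U$ we have $\Hom(M_j,N)=0$ and $\Ext(U,N)\ne0$. Both
inequalities follow. \qed

\medskip
We now pass to Hilbert spaces, which need not be separable.

\begin{lemma}\label{sub}
Let $Y$ be a $\theta$-representation and $L$ a closed $\CC Q$-submodule. If $L$ is
finite-dimensional, then $\theta(L)\le0$. If $Y/L$ is finite-dimensional, then
$\theta(Y/L)\ge0$. In either case equality implies that $L$ reduces $Y$.
\end{lemma}

{\bf Proof.} Let $E$ be the projection onto $L$ in the first case and onto
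$L^\perp$ in the second. In Hilbert--Schmidt norms,
$$\Tr(E\mu(Y))=\sum_a\|(1-E)Y_aE\|_2^2-\sum_a\|EY_a(1-E)\|_2^2 .$$
The first sum vanishes in the first case, and the second in the second. \qed

\begin{lemma}\label{inv}
Let $\Lambda$ be obtained from $\CC Q$ by successive localizations at rigid maps, and
let $p$ be a rigid map over $\Lambda$ which is admissible for the restriction of
$\theta$. Let a $\theta$-representation $Y$ be a $\Lambda$-module. Assume that $p$ is strictly
admissible, or that $Y$ is irreducible and $\dim Y>\dim U+\dim K$. Then $Y$ is a
$\Lambda_p$-module.
\end{lemma}

{\bf Proof.} By the open mapping theorem $\Lambda$ acts by bounded operators. So
$T=\Hom(p,Y)$ is a bounded operator between Hilbert spaces.

A nonzero vector in its kernel gives a nonzero map $U\to Y$. The image has
$\theta\ge0$, so by Lemma~\ref{sub} it has $\theta=0$ and reduces $Y$. This contradicts
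either assumption. Likewise, a nonzero bounded functional vanishing on the
range of $T$ gives a nonzero bounded map $Y\to K$, and this is impossible. Thus
$T$ is injective with dense range.

A Hilbert space ultrapower $Y^\omega$ is again a $\theta$-representation and a
$\Lambda$-module, and $\Hom(p,Y^\omega)=T^\omega$. If $U\in\T_\theta$, Lemma~\ref{sub} shows that
$T^\omega$ is injective, so $T$ is bounded below. If $K\in\F_\theta$, it shows that $T^\omega$
has dense range, so $T^*$ is bounded below. In both cases $T$ is bijective. \qed

\begin{proposition}\label{fin}
If $\theta$ is rigid, then $\A(Q,\theta)$ is a direct sum of $n-r(\theta)$ full matrix
algebras. The dimensions of its irreducible representations are linearly
independent real Schur roots.
\end{proposition}

{\bf Proof.} Let $U$ be the sum of the indecomposable modules of dimensions
$\beta_j$, and $P$ the sum of the projectives at the vertices with $c_i>0$. By
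Lemma~\ref{strict} the corresponding map $p$ is strictly admissible, and
$\theta_p=0$. By Lemma~\ref{inv} every $\theta$-representation is a $\Lambda_p$-module, where
$\Lambda=\CC Q$. Each vector lies in a finite-dimensional $\Lambda_p$-submodule, and this
submodule is reducing by Lemma~\ref{sub}. So all irreducible representations
are finite-dimensional. By Proposition~\ref{tf} and Lemma~\ref{restr} they
correspond to the $n-r(\theta)$ simple $\Lambda_p$-modules. These have no
self-extensions, and the Euler form on their dimensions is nondegenerate. \qed

\medskip
The semistable modules for a single isotropic root were described in
\cite{PW}. We need only the following statement of that kind.

\begin{lemma}\label{end}
Let $\theta$ be a tame weight of $\Lambda$ with no nonzero admissible map. Then every
connected component of the quiver of $\Lambda$ is an extended Dynkin quiver, and
$\theta$ vanishes on its minimal imaginary root.
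\end{lemma}

{\bf Proof.} By Lemma~\ref{strict} we have $c=0$, and all $\beta_j$ are isotropic. We
may assume $x=\sum\beta_j$. By Lemma~\ref{hom} and Proposition~\ref{gen}, $x\perp x$.
Let $M=\bigoplus M_j$ and $M'$ be a general pair of modules of dimension $x$, where
$\dim M_j=\beta_j$. Both $\Hom(M',-)$ and $\Ext(M',-)$ vanish on $M$ and on $\tau M$, so
these two modules are semistable.

Form the quiver whose vertices are the stable modules, with
$e(S,S')=\dim\Ext(S,S')$ arrows from $S$ to $S'$. We claim that an arrow leaves
every vertex and an arrow enters every vertex.

Suppose that no arrow leaves $S$. Then $\Ext(S,-)$ vanishes on all semistable
modules, so they have no nonzero maps to $\tau S$. From $\Hom(M,\tau S)=0$ we get
$\tau S\in\overline\F_\theta$. A nonzero submodule of $\tau S$ with $\theta=0$ would be
semistable, so $\tau S\in\F_\theta$. The presentation of $S$ is then admissible, a
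contradiction.

Suppose that no arrow enters $S$. Since $\theta=-\eu\cdot{\tau M}$, the dual argument
gives $\tau^{-1}S\in\T_\theta$. The rigid map with $K=S$ is then admissible: it is the
presentation of $\tau^{-1}S$, or the map $\nu^{-1}S\to0$ if $S$ is injective. This
proves the claim.

Let $y_S$ be the multiplicity of $S$ as a stable factor of $M_j$. As in
Proposition~\ref{poly}, $\eu{\beta_j}{S'}=0$ for every stable $S'$. This says that
$$y_{S'}=\sum_Sy_S\,e(S,S').$$
So arrows which start in the support of $y$ also end there. Summing over $S'$
and using the claim, we find that exactly one arrow leaves each vertex of the
support. An arrow from the support also enters each of them. Hence the
support is a disjoint union of oriented cycles, and $y$ is constant on each
cycle. There are no extensions between different cycles and $M_j$ is
indecomposable, so there is just one cycle. No arrow leads out of it.

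Dually, the stable factors of $\tau M_j$ form one oriented cycle, they have equal
multiplicities, and no arrow leads into this cycle from outside. Since
$\Hom(M_j,\tau M_j)\cong\Ext(M_j,M_j)^*\ne0$, the two cycles meet, and so they
coincide. Thus $\tau\beta_j$ is a positive rational multiple of $\beta_j$. As $\tau$ is
invertible over $\mathbb Z$, we get $\tau\beta_j=\beta_j$.

So $\beta_j$ is a nonnegative vector in the radical of $q$. Its component is
therefore an extended Dynkin quiver, $\beta_j$ is proportional to the minimal
imaginary root, and $\theta(\beta_j)=0$. On a component containing no $\beta_j$ the weight
would vanish, and a simple projective module would contradict the claim. \qed

\medskip
We shall use two facts on deformed preprojective algebras. In \cite{CB} an
algebra $\Pi^\lambda(\Lambda)$ is attached to an algebra $\Lambda$ and an element
$\lambda\in\CC\otimes K_0(\Lambda)$, which for our $\Lambda$ is a complex weight. For $\Lambda=\CC Q$ it is the
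path algebra of the doubled quiver modulo the relation
$\sum(aa^*-a^*a)=\sum\lambda_ie_i$.

(A) The construction respects Morita equivalence. If $\Lambda$ is finite-dimensional
and hereditary, then $\Pi^{\lambda_p}(\Lambda_p)$ is the pushout of the ring homomorphisms
$\Lambda\to\Lambda_p$ and $\Lambda\to\Pi^\lambda(\Lambda)$ \cite{CB}.

(B) For an extended Dynkin quiver and a weight vanishing on the minimal
imaginary root, $\Pi^\lambda$ is a finite module over its centre. So it satisfies a
polynomial identity (\cite{CBH,EG}; see also \cite{Me}).

\begin{proposition}\label{tame}
If $\theta$ is tame, the irreducible $\theta$-representations are finite-dimensional
and their dimensions are bounded.
\end{proposition}

{\bf Proof.} If $p$ is admissible, then by Lemma~\ref{restr} and
Proposition~\ref{poly} the weight $\theta_p$ is polyhedral and has no wild stable
root. So it is tame again. After at most $n$ such localizations we reach an
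algebra $\Lambda$, possibly zero, to which Lemma~\ref{end} applies.

By Lemma~\ref{inv}, every irreducible $\theta$-representation $Y$ whose dimension
exceeds a fixed constant is a $\Lambda$-module. By (\ref{mu}) it is also a
$\Pi^{-\theta}(\CC Q)$-module. By (A) both actions extend to an action of $\Pi^{-\theta}(\Lambda)$.
By (A) and (B) this algebra satisfies a multilinear identity, which does not
depend on $Y$. Its image contains all $e_i$, $Y_a$, $Y_a^*$, so it is strongly dense
in the algebra of all bounded operators on $Y$. The latter then satisfies the
same identity, and this bounds $\dim Y$. \qed

\section{Deformations and traces}

We first deform a representation, using operators as parameters. The method
is an analytic version of the formal argument behind the noncommutative
Darboux theorem \cite{Ko}.

\begin{proposition}\label{deform}
Let $X$ be an irreducible finite-dimensional $\theta$-representation in a space
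$H$, and let $m=1-q(X)$. For every unital $C^*$-algebra $B$ generated by $m$
self-adjoint elements there is a surjective $*$-homomorphism
$\psi:\A(Q,\theta)\to\End(H)\otimes B$ with $\psi(e_i)=e_i\otimes1$. The images of the arrows
can be taken arbitrarily close to $X_a\otimes1$.
\end{proposition}

{\bf Proof.} 1. Give $\mathfrak g=\bigoplus_i\End(X_i)$ and
$E=\bigoplus_a\Hom(X_{t(a)},X_{h(a)})$ the Hilbert--Schmidt products, and let
$\mathfrak g_0\subset\mathfrak g$ consist of the elements of total trace zero. The map
$\partial:\mathfrak g\to E$, $(\partial\varphi)_a=X_a\varphi-\varphi X_a$, has kernel $\CC1$, because $X$ is
stable. Its adjoint
$$\partial^*V=\sum_a(X_a^*V_a-V_aX_a^*)$$
thus has image $\mathfrak g_0$ and a kernel of dimension $m$. Choose an orthonormal basis
$\xi_k$ of $E$ whose first $m$ vectors span $\ker\partial^*$. Let
$R:\mathfrak g_0\to{\rm Im}\,\partial$ be the right inverse of $\partial^*$.

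Let $\mathfrak F$ be the Banach $*$-algebra of series $u=\sum u_ww$ over the words $w$ in
self-adjoint letters $s_1,\dots,s_m$, with the norm $\sum(1+|w|)|u_w|$, where $|w|$ is
the length. For words $u=s_{j_1}\cdots s_{j_k}$ and $v$ we have
$$[u,v]=\sum_{l=1}^k\,[s_{j_l},\ s_{j_{l+1}}\cdots s_{j_k}\,v\,s_{j_1}\cdots s_{j_{l-1}}].$$
If $|u|\le|v|$, the norms of the second entries add up to at most $2|u||v|$. If
$|u|>|v|$, we use $[u,v]=-[v,u]$. We obtain bounded bilinear maps $\Theta_j$ on
$\mathfrak F$ with
\begin{equation}\label{comm}
[u,v]=\sum_{j=1}^m[s_j,\Theta_j(u,v)].
\end{equation}

2. For $V=\sum\xi_k\otimes v_k\in E\otimes\mathfrak F$ we have
$$\mu(X+V)=\mu(X)+\partial^*V+(\partial^*V)^*+\mu(V),\qquad
(\Tr\otimes\,{\rm id})\,\mu(V)=\sum_k[v_k^*,v_k].$$
Let $\mu_0(V)$ be the component of $\mu(V)$ in $\mathfrak g_0\otimes\mathfrak F$. Given
$W=\sum_{k>m}\xi_k\otimes w_k$, let $\Phi_j(W)$ be the skew-adjoint part of
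$\sum_k\Theta_j(w_k^*,w_k)$. The element $\sum[w_k^*,w_k]$ is self-adjoint, so by
(\ref{comm}) it equals $\sum_j[s_j,\Phi_j(W)]$. For $\varepsilon>0$ put
$$V(W)=\sum_{j\le m}\xi_j\otimes(\varepsilon s_j+h_j)+W,\qquad
h_j=-\frac{\Phi_j(W)}{2\varepsilon}.$$
For $j\le m$ we get $[v_j^*,v_j]=2\varepsilon[s_j,h_j]$. Hence $\sum_k[v_k^*,v_k]=0$, that is,
$\mu(V(W))=\mu_0(V(W))$. So $\mu(X+V(W))=\mu(X)$ as soon as
\begin{equation}\label{fix}
W=-\tfrac12R\,\mu_0(V(W)).
\end{equation}

Fix a constant $C$ and let $\varepsilon$ be small. On the ball $\|W\|\le C\varepsilon^2$ the $h_j$ are
$O(\varepsilon^3)$ and have Lipschitz constant $O(\varepsilon)$. Thus $\|V(W)\|\le C_1\varepsilon$, and the
right side of (\ref{fix}) has norm at most $C_2\varepsilon^2$, where $C_1,C_2$ do not depend
on $C$. Its Lipschitz constant is $O(\varepsilon)$. With $C=C_2$ the contraction principle
solves (\ref{fix}).

Substitute for the $s_j$ self-adjoint contractions $b_j$ generating $B$. Then
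$X+V$ defines a homomorphism $\psi$.

3. Let $B$ act in its universal representation, and let $T$ commute with the
image of $\psi$. As $T$ commutes with the $e_i$, we can write $T=1\otimes t+T_0$, where
$T_0$ has its first tensor factor in $\mathfrak g_0$. Put $\kappa=\max\|[b_j,t]\|$. By the
Leibniz rule, $\|[u(b),t]\|\le\kappa\|u\|$ for $u\in\mathfrak F$. Commutation with the arrows
means that
$$\partial T_0+[V(b),T_0]+\sum_k\xi_k\otimes[v_k(b),t]=0 .$$
Since $\partial$ is injective on the finite-dimensional space $\mathfrak g_0$, this gives
$\|T_0\|=O(\varepsilon\|T_0\|+\varepsilon\kappa)$, and so $\|T_0\|=O(\varepsilon\kappa)$. For $j\le m$ the
$\xi_j$-coordinate of $\partial T_0$ is zero, so these coordinates of the equation give
$\varepsilon\kappa=O(\varepsilon^2\kappa)$. All constants depend only on $X$. For small $\varepsilon$ we conclude that
$\kappa=0$ and $T_0=0$.

Thus the image of $\psi$ has commutant $1\otimes B'$. It is therefore weakly dense in
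the second dual of $\End(H)\otimes B$, and $\psi$ is onto by the Hahn--Banach
theorem. \qed

\begin{corollary}\label{wild}
If some wild root $\beta$ is $\theta$-stable, then $\A(Q,\theta)$ is $*$-wild. In particular,
it has a factor representation of type ${\rm II}_1$.
\end{corollary}

Indeed, $2\beta$ is stable and $1-q(2\beta)\ge5$, while $C^*(\mathbb F_2)$ is generated by four
self-adjoint elements.

\medskip
An irrational weight may have no stable modules at all, so we also need
approximately semistable ones. For a module $Z$ let $m_\theta(Z)$ be the maximum of
$\theta$ over its submodules. Let $D(\theta)$ be the set of vectors $z$ with $\theta(z)=0$ for
which there are modules $Z_k$ and numbers $t_k>0$ with
$$t_k\dim Z_k\to z,\qquad t_k\,m_\theta(Z_k)\to0 .$$

\begin{lemma}\label{trace}
If $\A(Q,\theta)$ has no factor representation of type ${\rm II}_1$, then

$(*)$ no wild root is $\theta$-stable, and every $z\in D(\theta)$ is a finite nonnegative
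combination of $\theta$-stable dimension vectors.
\end{lemma}

{\bf Proof.} The first part is Corollary~\ref{wild}. Let $0\ne z\in D(\theta)$. Refine
the Harder--Narasimhan filtration of $Z_k$ for the slope $s(N)=\theta(N)/|N|$ so that
each factor $S$ is stable for $\theta-s(S)|\cdot|$. The factors of positive slope make up
a submodule. Hence
$$t_k\sum_S|\theta(S)|\le t_k\bigl(2m_\theta(Z_k)-\theta(Z_k)\bigr)\to0 .$$
Give each $S$ the scalar product of Proposition~\ref{tf}, and let $X_k$ be the
orthogonal sum of the factors. Since $|s(S)|\le\max|\theta_i|$, the operators of the
$X_k$ are uniformly bounded, and
$$t_k\Tr\Bigl(\mu(X_k)-\sum\theta_ie_i\Bigr)^2=t_k\sum_Ss(S)^2|S|\to0 .$$
So (\ref{mu}) holds in the tracial ultraproduct (for a similar limit see
\cite{Sh}). We get a tracial state $\varphi$ of $\A(Q,\theta)$ with $\varphi(e_i)=z_i/|z|$.

The vectors $(\varphi(e_i))$ of all tracial states form a compact convex set in
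$\mathbb R^n$. It is the convex hull of its extreme points, and each of these comes
from an extreme tracial state. Such a state generates a finite factor, which
by assumption is a matrix algebra. So each extreme point is $\beta/|\beta|$ for a
stable $\beta$. \qed

\medskip
The next proof studies limits of canonical decompositions; for related
questions see \cite{Pa}.

\begin{proposition}\label{star}
A weight satisfying $(*)$ is tame.
\end{proposition}

{\bf Proof.} By Proposition~\ref{poly} it is enough to show that $\theta$ is
polyhedral. We use induction on $n$, the case $n=0$ being trivial.

1. Suppose that there is a nonzero strictly admissible map $p$. By
Lemma~\ref{restr}, $\theta_p$ and $\theta$ have the same stable modules and
$D(\theta_p)\subset D(\theta)$. So $\theta_p$ satisfies $(*)$ and is polyhedral.

The map $p$ stays strictly admissible in a convex neighbourhood of $\theta$.
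Restriction of weights is a surjective linear map defined over $\mathbb Q$. Hence
the neighbourhood contains a rational weight $\eta$ such that $\eta_p$ is equivalent to
$\theta_p$. By Lemma~\ref{restr} and Proposition~\ref{tf}, the semistable modules do not
change along the segment from $\theta$ to $\eta$. So $\theta$ is equivalent to $\eta$, and it is
polyhedral.

2. From now on assume that there is no such $p$. Then $\theta=\eu x\cdot$ with $x\ge0$, by
Lemma~\ref{strict}. Choose dimension vectors $d_k$ and numbers $t_k>0$ with
$t_kd_k\to x$. Let $d_k=\sum_\beta m_k(\beta)\beta$ be the canonical decompositions.

For each real Schur root $\beta$ we have $t_km_k(\beta)\to0$. Otherwise we could pass to the
limit in the inequalities of Lemma~\ref{strict} for the weights $\eu{t_kd_k}\cdot$, and
obtain a strictly admissible map. The sum of $t_km_k(\beta)$ over $|\beta|\ge L$ is at most
$t_k|d_k|/L$. It follows that the sum $\rho_k$ of $t_km_k(\beta)$ over all real $\beta$ tends to
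zero. Put
$$h_k=\sum_{\alpha,\beta}m_k(\alpha)m_k(\beta)\hom(\alpha,\beta).$$
By Lemma~\ref{hom} and item 4 of Proposition~\ref{gen},
$t_k^2h_k\le2\rho_kt_k|d_k|\to0$. Since $q(d_k)\le\hom(d_k,d_k)\le h_k$, we get $q(x)\le0$.

If $\dim M=d_k$ and $L\subset Z$, then $\eu{d_k}L\le\dim\Hom(M,Z)$. Therefore, for dimension
vectors $y_k$,
\begin{equation}\label{crit}
t_ky_k\to y,\quad\theta(y)=0,\quad\hom(d_k,y_k)\le h_k\quad\mbox{imply}\quad y\in D(\theta).
\end{equation}

3. Put $z=x+\tau x$. Then $\theta(z)=0$ and $\sigma_z=\eu x\cdot-\eu\cdot x$. We claim that
$z\in D(\theta)$.

For a nonprojective Schur root $\beta$, items 3 and 4 of Proposition~\ref{gen} give
$\beta\perp(\beta+\tau\beta)$. If $\alpha$ is compatible with $\beta$, then
$\hom(\alpha,\tau\beta)\le\ext(\beta,\alpha)=0$, so $\hom(\alpha,\beta+\tau\beta)\le\hom(\alpha,\beta)$. Let $y_k$ be the sum
of $m_k(\beta)(\beta+\tau\beta)$ over the nonprojective $\beta$. Then $\hom(d_k,y_k)\le h_k$. Also
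$t_ky_k\to z$, because the finitely many projective roots are real. The claim follows
from (\ref{crit}).

4. We show that $q(x)=0$. By $(*)$, $z=\sum a_iu_i$ with $a_i>0$ and $\theta$-stable $u_i$. Put
$w=\sum u_i$, and let $w=\sum m_lz_l$ be its decomposition into $\theta$-stable factors,
ordered as in Proposition~\ref{si}. No $z_l$ is wild.

The vectors $v\ge0$ for which all $u_i$ and $z_l$ are $\eu v\cdot$-semistable form a
rational polyhedral cone containing $x$. Let $v$ be a rational point of this cone.
By Proposition~\ref{gen}, a general module whose dimension is an integral multiple
of $v$ is semistable for all the weights $\sigma_{u_i}$ and $\sigma_{z_l}$. So it is semistable for
$$\sigma_w=\sum\sigma_{u_i}=\sum m_l\sigma_{z_l}.$$
On each term of its filtration with $\sigma_w$-stable factors these sums vanish and their
summands are nonpositive. Hence every summand vanishes. The dimension $\alpha$ of each
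factor thus satisfies $\sigma_z(\alpha)=0$ and $\eu\alpha{z_l}=0$ for all $l$. By
Lemma~\ref{growth}, $q(\alpha)\ge0$.

By Proposition~\ref{si} we can now write $v=p_1+\dots+p_r$ with $r\le n$ and $p_i\ge0$, where
$$q(p_i)\ge0,\qquad\sigma_z(p_i)=0,\qquad\eu{p_i}{p_j}=0\ge\eu{p_j}{p_i}\quad(i<j).$$
For $e=p_1+\dots+p_l$ we have $\sigma_z(e)=0$, and so
$$\sum_{i\le l<j}\eu{p_j}{p_i}=\eu ve-\eu ev=\eu{v-x}e-\eu e{v-x}.$$
Let $v\to x$. The right side tends to zero, and all terms on the left have the same
sign. So all $\eu{p_j}{p_i}$ with $i<j$ tend to zero. This gives $q(x)\ge0$, and hence
$q(x)=0$.

5. Now $\theta(x)=0$, and (\ref{crit}) with $y_k=d_k$ gives $x\in D(\theta)$. By $(*)$, $x$ lies in the
cone spanned by finitely many $\theta$-stable vectors $u'_i$. The points $v$ of that cone for
which all $u'_i$ are $\eu v\cdot$-semistable form a rational polyhedral cone containing
$x$. So $x$ is a positive combination of points $v_1,\dots,v_r$ of the smaller cone, each of
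which is a nonnegative integral combination of the $u'_i$.

We have $v_j\perp u'_i$ for all $i,j$, and therefore $\ext(v_j,v_l)=0$ for all $j,l$. Hence the
distinct roots in the canonical decompositions of the $v_j$ are compatible. This gives
an expression (\ref{dec}). \qed

\section{The representation type of a character}

\begin{proposition}\label{cover}
Let $G$, $f$, $Q$, $\theta$ be as in Example~2. The algebra $\A(G,f)$ is zero, or
finite-dimensional, exactly when $\A(Q,\theta)$ is. If the irreducible representations of
$\A(Q,\theta)$ have bounded dimensions, or if it has a factor representation of type
${\rm II}_1$, the same holds for $\A(G,f)$. If some wild root is $\theta$-stable, then $\A(G,f)$
is $*$-wild.
\end{proposition}

{\bf Proof.} The algebra $\A=\A(Q,\theta)$ has an involutive automorphism $\iota$ which
exchanges $e_{i^+}$ with $e_{i^-}$ and $a$ with $(a')^*$. A self-adjoint unitary implementing
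$\iota$ identifies $Y_{i^+}$ with $Y_{i^-}$ so that $Y_{a'}=Y_a^*$. Hence
$$\A\rtimes_\iota\mathbb Z_2\cong M_2(\A(G,f)),$$
and $\A(G,f)$ is the corner at $e_+=\sum e_{i^+}$. The crossed product contains $\A$ and
embeds in $M_2(\A)$, which proves the statements on dimensions. A representation
induced from a ${\rm II}_1$ factor representation of $\A$ generates a finite von Neumann
algebra with a unital subalgebra of type ${\rm II}_1$. So it is of type ${\rm II}_1$, and it
disintegrates into factors of this type.

For the last statement, note that $X\mapsto X\circ\iota$ induces antiholomorphic maps
between the varieties of stable modules. Such a map is not the identity on a variety of
positive dimension. So the representation $X$ used for Corollary~\ref{wild} can be chosen
with $X\circ\iota\not\cong X$.

The linear equations for a module map $X\to X\circ\iota$ then have only the zero solution.
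This persists for operator-valued unknowns and small perturbations of the coefficients.
Hence, for $\psi$ as in Proposition~\ref{deform}, no nonzero representation factors through
both $\psi$ and $\psi\iota$. So $(\psi,\psi\iota)$ maps $\A$ onto $\psi(\A)\oplus\psi(\A)$, and the crossed
product maps onto $M_2(\psi(\A))$. The image ${\rm diag}(\psi(e_+),1-\psi(e_+))$ of $e_+$ is
equivalent to ${\rm diag}(1,0)$. Thus $\A(G,f)$ maps onto $\psi(\A)$. \qed

\begin{theorem}\label{main}
Let $Q$ be a quiver without oriented cycles, with $n$ vertices, and let $\theta$ be any real
weight.

1. The following conditions are equivalent:

a) $\theta$ is rigid;

b) $\A(Q,\theta)$ is finite-dimensional;

c) there are finitely many irreducible $\theta$-representations up to unitary equivalence.

\noindent Their number is then $n-r(\theta)$, and their dimensions are linearly independent real
Schur roots. In particular, there is no nonzero $\theta$-representation if and only if $\theta$ is
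rigid and $r(\theta)=n$.

2. The following conditions are equivalent:

a) $\theta$ is tame;

b) the irreducible $\theta$-representations have finite and bounded dimensions;

c) $\A(Q,\theta)$ is of type {\rm I};

d) $\A(Q,\theta)$ has no factor representation of type ${\rm II}_1$.

3. $\A(Q,\theta)$ is $*$-wild if and only if some wild root is $\theta$-stable. For rational $\theta$
this happens if and only if $\theta$ is not tame.

4. Let $G$ be any finite graph with a character $f$, and let $(Q,\theta)$ be attached to it as in
Example~1 or~2. Then $\A(G,f)$ is zero, finite-dimensional, or of type {\rm I} exactly when
$\A(Q,\theta)$ is. If $\theta$ is not tame, then $\A(G,f)$ has a factor representation of type
${\rm II}_1$, and it is $*$-wild when $f$ is rational.
\end{theorem}

{\bf Proof.} We begin with 2. Proposition~\ref{tame} shows that a) implies b). Clearly b)
implies c), and c) implies d). By Lemma~\ref{trace} and Proposition~\ref{star}, d) implies a).

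1. Proposition~\ref{fin} shows that a) implies b), and it gives the number and the dimensions of
the representations. Clearly b) implies c). By Glimm's theorem, a separable $C^*$-algebra with
finitely many irreducible representations is of type~I. So c) implies that $\theta$ is tame, and
then $\theta$ is rigid by Proposition~\ref{poly}.

3. Sufficiency is Corollary~\ref{wild}. Conversely, let the algebra be $*$-wild. The
two-dimensional irreducible unitary representations of $\mathbb F_2$ depend on five real
parameters. They give a continuous injection of a five-dimensional ball into the manifold of
stable modules of some dimension $\beta$. Hence $2(1-q(\beta))\ge5$, and $\beta$ is wild. A rational weight
is polyhedral, so the second sentence follows from Proposition~\ref{poly}.

4. This follows from 1--3 and Proposition~\ref{cover}. \qed

\begin{corollary} $ $

1. If the Tits form of $G$ is negative at $f$, then $\A(G,f)$ is not of type {\rm I}. If $f$ is also
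rational, the algebra is $*$-wild.

2. Every connected graph which is neither a Dynkin graph nor an extended Dynkin graph has a
strictly positive integral character for which $\A(G,f)$ is $*$-wild. For every such star the
spectral problem of Example~3 is $*$-wild for suitable integral spectra and $\gamma$.
\end{corollary}

{\bf Proof.} For a tame weight all $\eu{\beta_i}{\beta_j}$ in (\ref{dec}) are nonnegative, so $q(x)\ge0$.

1. Passing to the double cover multiplies $q(f)$ by $2$, so we may compute as in Example~1.
Reflections preserve $q$, whence $q(f)=q(x-c)$. The nonnegative vectors $x$ and $c$ have disjoint
supports, and $c$ is supported on even vertices. So $q(x)\le q(x-c)<0$, and $\theta$ is not tame.

2. The adjacency matrix has spectral radius greater than $2$, so $q$ is negative at its positive
eigenvector. Take for $f$ an integral multiple of a close rational approximation to this vector.

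For a star the eigenvector, and hence $f$, increases strictly along each arm towards the centre.
So for the orientation of Example~3 the integral weight $\eu f\cdot$ is positive on the arms, and it
is not tame. Since $\psi(e_0)=e_0\otimes1$ in Proposition~\ref{deform}, the full corner at the centre is
$*$-wild too. \qed

\begin{remark}
A Dynkin graph has finitely many roots, all real. The finitely many closed cones spanned by
compatible roots contain all rational $x\ge0$, and hence all $x\ge0$. So every character is rigid,
and part 1 of Theorem~\ref{main} gives the finiteness proved in \cite{KR}, together with the exact
number of representations.
\end{remark}

\begin{remark}
For a rational character the type is read off from the canonical decomposition of one dimension
vector. For real weights, part 1 and \cite[Theorem 3.17]{As} show that a nonzero
$\theta$-representation exists if and only if $\theta$ is a limit of weights having nonzero
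finite-dimensional representations.
\end{remark}

\begin{remark}
For $k\ge5$ projections with sum $\gamma I$ we have $q(f)=\gamma^2-k\gamma+k$. So this problem is $*$-wild for
every rational $\gamma$ strictly between the roots of that polynomial. For irrational $\gamma$ in the same
interval, taking traces shows that there is no finite-dimensional representation. Thus rationality
cannot be dropped in parts 3 and 4. We do not decide here which of the algebras that are neither of
type {\rm I} nor $*$-wild are nuclear.
\end{remark}

\end{document}
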